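# Secrecy Capacity Regions of 3-Receiver Broadcast Channels via Channel Extrapolation

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the secrecy capacity region, with one common and one confidential message, for two classes of 3-receiver discrete memoryless broadcast channels. In each class, two of the three channels are arbitrary. In the first, the confidential message is intended for two receivers, and the eavesdropper sees an erased version of the output of one of them. We prove that the inner bound of Chia and El Gamal is then optimal. In the second, the message is intended for one receiver and hidden from two eavesdroppers, and the receiver sees the output of one eavesdropper together with an erased copy of the input. Here the known outer bound can be too large by a factor approaching two. Together, the results give the secrecy capacity whenever any two of the three channels are erasure channels. Both converses replace a degraded pair of channels by one auxiliary channel, found by extrapolating beyond the pair. We also show that degradedness alone is not enough. For each setup we give a channel with a degraded pair whose secrecy capacity is $27/32$ bit, while the corresponding formula gives at most $0.81$ bit.

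## I. Introduction

Wyner [1] found the largest rate at which a sender $X$ can reach a receiver $Y$ while hiding the message from a degraded eavesdropper $Z$. Csiszár and Körner [2] removed the degradedness assumption and added a common message. Their converse rests on an identity that turns a difference of two $n$-letter mutual informations into a sum of single-letter differences.

No such identity is available for three channels. The secrecy capacity is known for degraded compound channels [4] and for certain products of degraded channels [5], [6]. Those converses treat each receiver–eavesdropper pair separately. Khisti [7] showed, for multi-antenna channels, that this *pairwise bound* can be loose. Further special cases appear in [8], [9], and recent one-shot achievability results in [10]. Even without secrecy, superposition coding can be suboptimal for three receivers with degraded message sets [11], [12].

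Chia and El Gamal [3] studied the two smallest cases beyond [2].

- *2-receiver, 1-eavesdropper.* The message goes to $Y_1$ and $Y_2$ and is hidden from $Z$. Motivated by the case in which $Z$ is a degraded version of $Y_1$, they proved
$$C_{\rm S}\ge \max_{p(u)p(v|u)p(x|v)}\min\{I(X;Y_1|U)-I(X;Z|U),\ I(V;Y_2|U)-I(V;Z|U)\}. \tag{1}$$
They gave no converse for an arbitrary channel to $Y_2$.
- *1-receiver, 2-eavesdroppers.* The message goes to $Y_1$ and is hidden from $Z_2$ and $Z_3$, where $Z_2$ is a degraded version of $Y_1$. Their inner and outer bounds disagree on whether noise injected to confuse $Z_3$ must reduce the equivocation at $Z_2$.

We determine the whole secrecy capacity region of each setup for a class in which two channels are arbitrary (Theorems 2 and 3). We then show that neither formula extends to all channels with a degraded pair (Theorem 4). We do not obtain a formula for general 3-receiver channels.

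To see the main idea, let $W_t$ reveal $Y_1$ with probability $t$ and an erasure otherwise, and suppose $Z=W_\theta$. Write $F(A)=I(X^n;A^n)$. A weighted sum of the two natural bounds on the rate contains the three-channel expression
$$\lambda F(W_1)+(1-\lambda)F(Y_2)-F(W_\theta).$$
For $\lambda<\theta$, choose $\gamma$ with $\theta=\lambda+(1-\lambda)\gamma$. Since $F(W_t)$ is concave in $t$, the expression is at most $(1-\lambda)(F(Y_2)-F(W_\gamma))$. Only two channels remain, so the identity of [2] applies. Single-letter mutual information is *affine* in $t$, so nothing is lost when we return to $Y_1$ and $Z$. The channel $W_\gamma$ lies beyond the eavesdropper, and it changes with the supporting hyperplane.

Several ingredients are known. The concavity is the monotonicity of erasure EXIT functions [13]. Auxiliary channels in converses appear in channel enhancement [14] and in the method of Gohari and Nair [15]. Concavity along a family of Gaussian channels was used for secrecy in [16]. Our codes use the indirect decoding of [11], the public satellite codebook of [3], and privacy amplification [17]. Two-letter gains on erasure channels were found in [12].

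Section II gives the definitions and Section III the main lemma. Sections IV and V treat the two setups. Section VI contains the counterexamples.

## II. Definitions and Problem Setup

All alphabets are finite, and a channel is denoted by its output. We write $B\preceq A$ if $B$ is a stochastically degraded version of $A$, and we identify channels that are degraded versions of each other. The *mixture* $tA+(1-t)B$ outputs $(1,A)$ with probability $t$ and $(0,B)$ otherwise, the choice being independent of the input. If the outputs depend on $U$ only through $X$, then
$$I(X;tA+(1-t)B\,|\,U)=tI(X;A|U)+(1-t)I(X;B|U). \tag{2}$$

The messages $M_0\in[1:2^{nR_0}]$ and $M_1\in[1:2^{nR_1}]$ are independent and uniform. The encoder is stochastic, and all three terminals decode $M_0$. Achievability depends only on the marginal channels, so we couple the outputs as convenient.

### A. 2-Receivers, 1-Eavesdropper

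Receivers $Y_1$ and $Y_2$ also decode $M_1$. A tuple $(R_0,R_1,R_e)$ is achievable if some sequence of codes has vanishing error probability and $\liminf H(M_1|Z^n)/n\ge R_e$. The *secrecy capacity region* is the closure of the set of achievable tuples. The *secrecy capacity* $C_{\rm S}$ is the largest $R$ for which $(0,R,R)$ lies in the region.

The channel is in **class I** if, for some $\theta\in[0,1]$ and some channel $W$,
$$Z=\theta Y_1+(1-\theta)W,\qquad W\preceq Y_1,\quad W\preceq Y_2.$$
The main case is constant $W$. Then $Y_1$ and $Y_2$ are arbitrary, and $Z$ is an erased version of $Y_1$.

### B. 1-Receiver, 2-Eavesdroppers

Only $Y_1$ decodes $M_1$. Achievability of $(R_0,R_1,R_{e2},R_{e3})$ requires $\liminf H(M_1|Z_j^n)/n\ge R_{ej}$ for $j=2,3$. Now $C_{\rm S}$ is the largest $R$ for which $(0,R,R,R)$ lies in the region.

The channel is in **class II** if, for some $\theta\in[0,1]$ and some channel $W$,
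$$Y_1=\theta W+(1-\theta)Z_2,\qquad Z_2\preceq W,\quad Z_3\preceq W.$$
The main case is $W=X$. Then $Z_2$ and $Z_3$ are arbitrary, and $Y_1$ is equivalent to $Z_2$ together with an erased copy of $X$.

## III. Extrapolating a Degraded Pair

Let $(T,X^n)$ have any joint distribution, and let channels act memorylessly on $X^n$. For a sequence $\mathbf T=(T_1,\dots,T_n)$ of auxiliary random variables, put
$$F_T(A)=I(X^n;A^n|T),\qquad G_{\mathbf T}(A)=\sum_{i=1}^n I(X_i;A_i|T_i).$$
In the second definition, $T_i\to X_i\to A_i$ is a Markov chain. We call $T_i$ *coarser* than $T_i'$ if they can be coupled so that $T_i\to T_i'\to X_i$.

The following facts are standard. Appendix A proves them for completeness.

**Lemma 1.**

(a) Let $W_0\preceq W_1$ and $W_t=tW_1+(1-t)W_0$. Then $W_s\preceq W_t$ for $s\le t$, and $F_T(W_t)$ is concave in $t$.

(b) For any channels $A,B$ and $T_i=(T,A^{i-1},B_{i+1}^n)$,
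$$F_T(A)-F_T(B)=G_{\mathbf T}(A)-G_{\mathbf T}(B),\qquad F_T(A)\ge G_{\mathbf T}(A),\qquad F_T(B)\ge G_{\mathbf T}(B).$$

(c) For $T_i=(T,A^{i-1})$, we have $F_T(A)=G_{\mathbf T}(A)$. Moreover, $F_T(B)\le G_{\mathbf T}(B)$ if $A\preceq B$, and $F_T(B)\ge G_{\mathbf T}(B)$ if $B\preceq A$.

The next lemma is the main step in both converses.

**Lemma 2.** Let $a,a'\ge0$ and $b\ge a+a'$.

(a) In class I, there is a sequence $\mathbf T$, with each $T_i$ coarser than $(T,Z^{i-1},Y_{2,i+1}^n)$, such that
$$aF_T(Y_1)+a'F_T(Y_2)-bF_T(Z)\le aG_{\mathbf T}(Y_1)+a'G_{\mathbf T}(Y_2)-bG_{\mathbf T}(Z). \tag{3}$$

(b) In class II, there is a sequence $\mathbf T$, with each $(T,Y_1^{i-1},Z_{3,i+1}^n)$ coarser than $T_i$, such that
$$aF_T(Z_2)+a'F_T(Z_3)-bF_T(Y_1)\le aG_{\mathbf T}(Z_2)+a'G_{\mathbf T}(Z_3)-bG_{\mathbf T}(Y_1). \tag{4}$$

*Proof.* (a) Put $W_t=tY_1+(1-t)W$, so that $Y_1=W_1$ and $Z=W_\theta$.

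Suppose $b\theta>a$. Then $\gamma=(b\theta-a)/(b-a)$ lies in $(0,\theta]$ and satisfies $b\theta=a+(b-a)\gamma$. Lemma 1(a) gives
$$bF_T(Z)\ge aF_T(Y_1)+(b-a)F_T(W_\gamma).$$
Take $T_i=(T,W_\gamma^{i-1},Y_{2,i+1}^n)$. By Lemma 1(b), the left side of (3) is at most
$$a'\big(F_T(Y_2)-F_T(W_\gamma)\big)-(b-a-a')F_T(W_\gamma)\le a'G_{\mathbf T}(Y_2)-(b-a)G_{\mathbf T}(W_\gamma).$$
By (2), the last expression equals the right side of (3). The required ordering holds because $W_\gamma\preceq Z$.

Suppose instead that $b\theta\le a$. By concavity, the left side of (3) is at most
$$(a-b\theta)F_T(Y_1)+a'F_T(Y_2)-b(1-\theta)F_T(W).$$
Take $T_i=(T,W^{i-1})$. Since $W\preceq Y_1$ and $W\preceq Y_2$, Lemma 1(c) lets us replace each $F_T$ by $G_{\mathbf T}$. Then (2) gives (3). The ordering holds because $W\preceq Z$.

(b) Put $W_t=tW+(1-t)Z_2$, so that $Z_2=W_0$ and $Y_1=W_\theta$.

Suppose $b(1-\theta)>a$. Then $\gamma=b\theta/(b-a)$ lies in $[\theta,1)$, and concavity gives
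$$bF_T(Y_1)\ge aF_T(Z_2)+(b-a)F_T(W_\gamma).$$
Take $T_i=(T,W_\gamma^{i-1},Z_{3,i+1}^n)$. As above, the left side of (4) is at most $a'G_{\mathbf T}(Z_3)-(b-a)G_{\mathbf T}(W_\gamma)$, which equals the right side by (2). The ordering holds because $Y_1\preceq W_\gamma$.

Suppose instead that $b(1-\theta)\le a$. By concavity and data processing, the left side of (4) is at most
$$(a-b(1-\theta))F_T(Z_2)+a'F_T(Z_3)-b\theta F_T(W)\le(a+a'-b)F_T(W)\le0.$$
Take $T_i=X_i$, for which the right side is zero. ∎

For achievability we use the following form of privacy amplification, proved in Appendix B.

**Lemma 3.** Let $J=(K,L)$ be uniform on a product set and independent of $\Omega$. Let $L$ take $2^{nr}$ values, where $K$ may be constant. Suppose that, for some conditional pmf $q$,
$$\mathrm P\{p(Z^n|J,\Omega)>2^{n\rho}q(Z^n|K,\Omega)\}\to0.$$
Let $\Phi$ be an independent, uniformly random partition of the range of $J$ into $2^{nR}$ equal bins. Then for every $\delta>0$,
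$$\mathrm P\big\{p(\Phi(J)\,|\,Z^n,\Omega,\Phi)>2^{-n(\min\{R,\,r-\rho\}-\delta)}\big\}\to0.$$

## IV. 2-Receivers, 1-Eavesdropper Wiretap Channel

### A. Asymptotic perfect secrecy

**Theorem 1.** For every channel in class I, equality holds in (1).

This is a special case of Theorem 2 below. The following example shows that pairwise arguments cannot prove it.

*Example 1.* The input consists of $m\ge3$ symbols of $\mathbb F_q$. Receiver $Y_1$ gets the whole input with probability $2/m$ and nothing otherwise. The eavesdropper gets the whole input with probability $1/m$ and nothing otherwise. Receiver $Y_2$ gets one uniformly chosen symbol and its position.

In units of $\log q$, the pairs $(Y_1,Z)$ and $(Y_2,Z)$ have secrecy capacities $1$ and $1-1/m$. Theorem 1 gives $C_{\rm S}=1/2$; see Appendix C. A factor of two is the largest possible loss, since the message can always be sent to the two receivers in turn.

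### B. 2-Receivers, 1-Eavesdropper with Common Message

**Theorem 2.** The secrecy capacity region of a channel in class I is the set of nonnegative tuples $(R_0,R_1,R_e)$ with $R_e\le R_1$ and
$$
\begin{aligned}
R_0&\le I(U;Z), &&\text{(5a)}\\
R_0+R_1&\le I(V;Y_2), &&\text{(5b)}\\
R_0+R_1&\le I(U;Z)+I(V;Y_2|U), &&\text{(5c)}\\
R_0+R_1&\le I(U;Z)+I(X;Y_1|U)-I(X;Z|V), &&\text{(5d)}\\
R_e&\le I(X;Y_1|U)-I(X;Z|U), &&\text{(5e)}\\
R_e&\le I(V;Y_2|U)-I(V;Z|U), &&\text{(5f)}\\
R_0+R_e&\le I(V;Y_2)-I(V;Z|U) &&\text{(5g)}
\end{aligned}
$$
for some $p(u)p(v|u)p(x|v)$.

*Remark 4.1.* This is the inner bound of [3, Theorem 2] with $V_0=V_2=V$ and $V_1=X$, after redundant inequalities are removed. For $R_0=0$ and $R_1=R_e$, inequalities (5e) and (5f) imply the others, which gives Theorem 1.

*Proof of the converse.* Write $F,F_0,F_1$ for $F_T$ with $T$ constant, $T=M_0$ and $T=(M_0,M_1)$, respectively. Let $A$ be a terminal that decodes the message in question. Fano's inequality gives, up to $o(n)$ terms,
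$$
\begin{aligned}
nR_0&\le F(A)-F_0(A),\qquad nR_1\le F_0(A)-F_1(A),\\
nR_e&\le F_0(A)-F_1(A)-F_0(Z)+F_1(Z).
\end{aligned}\tag{6}
$$
The last bound follows from $H(M_1|Z^n)\le H(M_1|Z^n,M_0)+o(n)$, which holds because $Z$ decodes $M_0$.

We also have $F_1(Y_1)\ge F_1(Z)$, since $Z\preceq Y_1$. Hence, up to $o(n)$, the left sides of (5a)–(5g), multiplied by $n$, are bounded respectively by
$$
\begin{aligned}
&F(Z)-F_0(Z),\\
&F(Y_2)-F_1(Y_2),\\
&F(Z)-F_0(Z)+F_0(Y_2)-F_1(Y_2),\\
&F(Z)-F_0(Z)+F_0(Y_1)-F_1(Z),\\
&F_0(Y_1)-F_0(Z),\\
&F_0(Y_2)-F_0(Z)-F_1(Y_2)+F_1(Z),\\
&F(Y_2)-F_0(Z)-F_1(Y_2)+F_1(Z).
\end{aligned}
$$
Replacing $F(A)$, $F_0(A)$, $F_1(A)$ by $I(X;A)$, $I(X;A|U)$, $I(X;A|V)$ turns these expressions into the right sides of (5).

Fix weights $w_1,\dots,w_7\ge0$ and add the seven bounds with these weights. We treat the three kinds of terms separately.

- The $F$ terms have nonnegative coefficients, and $F(A)\le\sum_iI(X_i;A_i)$.
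- The $F_0$ terms form the left side of (3), with $a=w_4+w_5$, $a'=w_3+w_6$ and $b=a+a'+w_1+w_7$. Let $\mathbf U$ be the sequence given by Lemma 2(a) for $T=M_0$.
- The $F_1$ terms are
$$(w_6+w_7)\big(F_1(Z)-F_1(Y_2)\big)-(w_2+w_3)F_1(Y_2)-w_4F_1(Z).$$
By Lemma 1(b), this does not decrease when $F_1$ is replaced by $G_{\mathbf V}$, where $V_i=(M_0,M_1,Z^{i-1},Y_{2,i+1}^n)$.

Lemma 2(a) ensures that $U_i\to V_i\to X_i$ for a suitable coupling. Let $Q$ be an independent uniform index in $[1:n]$, and set $U=(Q,U_Q)$, $V=(Q,V_Q)$ and $X=X_Q$.

Let $\boldsymbol\ell$ be the vector of left sides of (5), and let $\mathbf b(p)$ be the vector of right sides under a distribution $p$. Letting $n\to\infty$, we have shown that
$$\mathbf w\cdot\boldsymbol\ell\le\sup_p\mathbf w\cdot\mathbf b(p)\quad\text{for every }\mathbf w\ge0. \tag{7}$$

It remains to find one distribution that works for all weights. Let $\mathcal B$ be the set of vectors lying componentwise below some $\mathbf b(p)$.

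The set $\mathcal B$ is convex. Indeed, adjoining a time-sharing variable to every auxiliary averages the conditional terms, while the terms $I(X;A)$ are concave and have nonnegative coefficients.

The set $\mathcal B$ is also closed. Apply Carathéodory's theorem to one auxiliary at a time, preserving the input distribution and the relevant conditional mutual informations. Each auxiliary then needs at most $|\mathcal X|+7$ values for each value of those preceding it.

A point outside $\mathcal B$ is therefore strictly separated from $\mathcal B$ by a hyperplane with nonnegative normal. By (7), $\boldsymbol\ell\in\mathcal B$. The bound $R_e\le R_1$ is immediate. ∎

*Proof of achievability.* This part uses only $Z\preceq Y_1$. Given a tuple satisfying (5), set
$$
\begin{aligned}
r_2&=I(X;Z|V),\\
r_1&=\min\{I(V;Y_2|U),\ I(X;Y_1|U)-r_2,\ I(V;Y_2)-R_0\},\\
r_0&=\min\{I(U;Z),\ I(V;Y_2)-r_1\}-R_0.
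\end{aligned}
$$
These rates are nonnegative. Inequalities (5a)–(5d) give $r_0+r_1\ge R_1$, and (5e)–(5g) give $r_1-I(V;Z|U)\ge R_e$. Decrease each positive rate among $R_0,r_0,r_1$ by an arbitrarily small amount, and decrease $R_1$ if necessary so that $R_1\le r_0+r_1$.

*Codebook generation.* Generate a superposition codebook $\mathcal C$ of sequences $u^n(m_0,k)$, $v^n(m_0,k,l)$ and $x^n(m_0,k,l,s)$ according to $p(u)p(v|u)p(x|v)$. The indices $k,l,s$ have rates $r_0,r_1,r_2$. Partition the pairs $(k,l)$ at random into $2^{nR_1}$ equal bins.

*Encoding.* Choose $J=(K,L)$ uniformly from bin $M_1$, choose $S$ uniformly, and send $x^n(M_0,K,L,S)$.

*Decoding and analysis of the probability of error.* The eavesdropper decodes $u^n$, and $Y_2$ decodes $(u^n,v^n)$. Receiver $Y_1$ looks for the unique $(m_0,k,l)$ whose codewords are jointly typical with its output for some $s$. By the packing lemma [18], it suffices that
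$$
\begin{gathered}
R_0+r_0<I(U;Z),\qquad r_1<I(V;Y_2|U),\qquad R_0+r_0+r_1<I(V;Y_2),\\
r_1+r_2<I(X;Y_1|U),\qquad R_0+r_0+r_1+r_2<I(X;Y_1).
\end{gathered}
$$
Each condition holds unless the indices it protects take only one value, in which case it is unnecessary. The last condition uses $I(U;Z)\le I(U;Y_1)$.

*Analysis of equivocation rate.* Put $\Omega=(M_0,\mathcal C)$ and fix $\delta>0$. Then
$$p(Z^n|J,\Omega)=2^{-nr_2}\sum_s\prod_ip\big(Z_i|X_i(M_0,J,s)\big).$$
By the law of large numbers, the term $s=S$ contributes at most $2^{n\delta}\prod_ip(Z_i|V_i)$ with probability tending to one. Given the transmitted sequences and $Z^n$, the other terms have total mean at most $\prod_ip(Z_i|V_i)$. Markov's inequality and the law of large numbers now verify the hypothesis of Lemma 3, with $r=r_1$, $q=\prod_ip(z_i|U_i)$ and $\rho=I(V;Z|U)+3\delta$.

Hence some fixed codebook and partition make both the error probability and the probability in Lemma 3 vanish. For this code,
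$$H(M_1|Z^n)\ge \mathrm E[-\log p(M_1|Z^n,M_0)]\ge n\big(\min\{R_1,\ r_1-I(V;Z|U)\}-4\delta\big)-o(n).$$
Letting the rate reductions and $\delta$ tend to zero completes the proof. ∎

### Special Case

Without a secrecy requirement, only (5a)–(5d) are needed, and $V=X$ is best. The capacity region of class I with degraded message sets is thus
$$R_0\le I(U;Z),\qquad R_0+R_1\le\min\{I(X;Y_2),\ I(U;Z)+I(X;Y_1|U),\ I(U;Z)+I(X;Y_2|U)\}$$
for some $p(u,x)$. Superposition coding is therefore optimal in this class, although it is not in general [12].

## V. 1-Receiver, 2-Eavesdroppers Wiretap Channel

**Theorem 3.** The secrecy capacity region of a channel in class II is the set of nonnegative tuples $(R_0,R_1,R_{e2},R_{e3})$ with $R_{e2},R_{e3}\le R_1$ and
$$
\begin{aligned}
R_0&\le I(U;Z_2), &&\text{(8a)}\\
R_0&\le I(U_3;Z_3), &&\text{(8b)}\\
R_1&\le I(V;Y_1|U), &&\text{(8c)}\\
R_0+R_1&\le I(U_3;Z_3)+I(V;Y_1|U_3), &&\text{(8d)}\\
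R_{e2}&\le I(V;Y_1|U)-I(V;Z_2|U), &&\text{(8e)}\\
R_0+R_{e2}&\le I(U_3;Z_3)+I(V;Y_1|U_3)-I(V;Z_2|U), &&\text{(8f)}\\
R_{e3}&\le I(V;Y_1|U_3)-I(V;Z_3|U_3) &&\text{(8g)}
\end{aligned}
$$
for some $p(u)p(u_3|u)p(v|u_3)p(x|v)$. Its secrecy capacity is
$$C_{\rm S}=\max_{p(u_3)p(v|u_3)p(x|v)}\min\{I(V;Y_1)-I(V;Z_2),\ I(V;Y_1|U_3)-I(V;Z_3|U_3)\}. \tag{9}$$

*Remark 5.1.* The outer bound of [3, Proposition 3] has $X$ in place of $V$ in its bounds on $R_{e2}$. Theorem 3 shows that the same $V$ must serve against both eavesdroppers, as in the inner bound of [3, Proposition 2]. That inner bound also restricts $R_{e2}+R_{e3}$. We remove this restriction by binning the two private layers jointly.

*Proof of the converse.* Use (6) for each eavesdropper, and put $\Delta=F_0(Y_1)-F_0(Z_3)$. Up to $o(n)$, the left sides of (8a)–(8g), multiplied by $n$, are bounded respectively by
$$
\begin{aligned}
&F(Z_2)-F_0(Z_2),\\
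&F(Z_3)-F_0(Z_3),\\
&F_0(Y_1)-F_1(Y_1),\\
&F(Z_3)+\Delta-F_1(Y_1),\\
&F_0(Y_1)-F_0(Z_2)-F_1(Y_1)+F_1(Z_2),\\
&F(Z_3)+\Delta-F_0(Z_2)-F_1(Y_1)+F_1(Z_2),\\
&\Delta-F_1(Y_1)+F_1(Z_3).
\end{aligned}
$$
As in [3], take $U_i=(M_0,Y_1^{i-1})$ and $U_{3i}=(U_i,Z_{3,i+1}^n)$. Lemma 1(b) and (c) give
$$
\begin{gathered}
F_0(Y_1)=G_{\mathbf U}(Y_1),\qquad F_0(Z_2)\ge G_{\mathbf U}(Z_2),\\
\Delta=G_{\mathbf U_3}(Y_1)-G_{\mathbf U_3}(Z_3),\qquad F_0(Z_3)\ge G_{\mathbf U_3}(Z_3).
\end{gathered}
$$

Now add the seven bounds with weights $w_1,\dots,w_7\ge0$. The $F_1$ terms form the left side of (4), with
$$a=w_5+w_6,\qquad a'=w_7,\qquad b=w_3+w_4+a+a'.$$
Let $\mathbf V$ be the sequence given by Lemma 2(b) for $T=(M_0,M_1)$. The ordering in that lemma gives $U_i\to U_{3i}\to V_i\to X_i$.

The $F$ terms again have nonnegative coefficients. After introducing $Q$, we obtain (7) with the inequalities (8) in place of (5). The convexity and closedness argument from Theorem 2 applies unchanged and yields a single distribution satisfying (8).

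Finally, $I(U;Y_1)\ge I(U;Z_2)$. Thus (8e) and (8g) give the upper bound in (9). ∎

*Proof of achievability.* This part uses only $Z_2\preceq Y_1$. Set
$$r_1=\min\{I(U_3;Y_1|U),\ I(U_3;Z_3)-R_0\},\qquad r_2=I(V;Y_1|U_3).$$
Then $r_1\ge0$ by (8b), and $r_1+r_2\ge R_1$ by (8c) and (8d). Decrease the positive rates slightly, as before.

*Codebook generation and encoding.* Generate a superposition codebook $u^n(m_0)$, $u_3^n(m_0,k)$, $v^n(m_0,k,l)$, where $k$ and $l$ have rates $r_1$ and $r_2$. Partition the pairs $(k,l)$ at random into $2^{nR_1}$ equal bins. Choose $J=(K,L)$ uniformly from bin $M_1$, and generate $X^n$ from $v^n(M_0,J)$ through $p(x|v)$.

*Decoding and analysis of the probability of error.* Receiver $Y_1$ decodes all three layers. The packing conditions are
$$r_2<I(V;Y_1|U_3),\qquad r_1+r_2<I(V;Y_1|U),\qquad R_0+r_1+r_2<I(V;Y_1).$$
The last one follows from (8a) and $Z_2\preceq Y_1$. Terminal $Z_2$ decodes $u^n$, which requires $R_0<I(U;Z_2)$. Terminal $Z_3$ decodes $M_0$ indirectly through $u_3^n$, which requires $R_0+r_1<I(U_3;Z_3)$. Each condition holds whenever the index it protects is nontrivial.

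*Analysis of equivocation rates.* Apply Lemma 3 twice, with the same partition and with $\Omega=(M_0,\mathcal C)$.

- For $Z_2$, let the whole of $J$ play the role of $L$, and take $q=\prod_ip(z_{2i}|U_i)$.
- For $Z_3$, use $J=(K,L)$, and take $q=\prod_ip(z_{3i}|U_{3i})$.

In both cases the hypothesis follows from the law of large numbers. One code can make the error probability and both probabilities in Lemma 3 vanish. Up to arbitrarily small losses, its equivocation rates are at least
$$\min\{R_1,\ r_1+r_2-I(V;Z_2|U)\}\quad\text{and}\quad\min\{R_1,\ r_2-I(V;Z_3|U_3)\}.$$
By (8e)–(8g), these are at least $R_{e2}$ and $R_{e3}$.

When $R_0=0$, terminal $Z_3$ has nothing to decode. Taking $U$ constant and $r_1=I(U_3;Y_1)$ then achieves (9). ∎

*Example 2.* Again let the input consist of $m\ge3$ symbols of $\mathbb F_q$. Terminals $Y_1$ and $Z_2$ get the whole input with probabilities $1-1/m$ and $1-2/m$, and nothing otherwise. Terminal $Z_3$ gets $m-1$ uniformly chosen symbols and their positions.

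In units of $\log q$, formula (9) gives $C_{\rm S}=1/2$. The outer bound of [3, Proposition 3] allows the rate $1-1/m$; see Appendix C.

### Special Case

**Corollary 1.** In either setup, suppose that two of the three channels are erasure channels with input $X$, and that the third is arbitrary. Then the secrecy capacity has a single-letter formula.

*Proof.* The two erasure channels are comparable. If both are receivers, only the weaker matters. If both are eavesdroppers, only the stronger matters. These cases reduce to [2].

Otherwise one is a receiver and the other an eavesdropper. If the eavesdropper is at least as strong, then $C_{\rm S}=0$. If it is weaker, the channel is in class I with $W$ constant, or in class II with $W=X$. ∎

## VI. Degradedness Alone Is Not Enough

Both coding schemes work for any degraded pair. The converses do not extend that far.

**Theorem 4.**

(a) There is a channel with $Z\preceq Y_1$ and $C_{\rm S}=27/32$ bit for which the right side of (1) is at most $0.81$ bit.

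(b) There is a channel with $Z_2\preceq Y_1$ and $C_{\rm S}=27/32$ bit for which the right side of (9) is at most $0.81$ bit.

When $Z\preceq Y_1$, the Marton-coding bound of [3, Theorem 1] reduces to (1), by [3, Remark 4.1]. The perfect secrecy rate of [3, Proposition 2] is at most (9). Hence neither inner bound is tight for the degraded structure that motivated it.

Both channels have input $X\in\mathbb F_8^4$. Each terminal receives a uniformly random subset of the four symbols, with their positions. The size $N$ of the subset has the following distribution.

| Part | Terminal | $N=0$ | $N=1$ | $N=2$ | $N=3$ | $N=4$ |
|---|---|---|---|---|---|---|
| (a) | $Y_1$ | 23/64 | 0 | 9/64 | 1/2 | 0 |
| (a) | $Y_2$ | 0 | 3/4 | 0 | 0 | 1/4 |
| (a) | $Z$ | 1/2 | 0 | 0 | 1/2 | 0 |
| (b) | $Y_1$ | 0 | 1/2 | 0 | 0 | 1/2 |
| (b) | $Z_2$ | 0 | 1/2 | 9/64 | 0 | 23/64 |
| (b) | $Z_3$ | 1/4 | 0 | 0 | 3/4 | 0 |

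In (a), discarding the outputs of size 2 turns $Y_1$ into $Z$. In (b), $Z_2$ is obtained from $Y_1$ by keeping, with probability $9/32$, only two random symbols of an output of size 4. In each case the capacity is achieved by a Reed–Solomon code spread over two channel uses. Appendix C gives the calculation.

## VII. Conclusion

We determined the secrecy capacity regions of both 3-receiver setups when a degraded pair of channels lies on a suitable segment of mixtures. The argument extrapolates along the segment until only two channels remain. It proves the optimality of the Chia–El Gamal scheme for class I and identifies the exact tradeoff between the two eavesdroppers for class II.

Theorem 4 shows that some assumption beyond degradedness is needed for these formulas, though it does not exclude other formulas. We also leave open whether (9) holds when $Z_2$ is an erased version of an arbitrary $Y_1$.

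## Appendix A: Proof of Lemma 1

(a) To obtain $W_s$ from $W_t$, degrade each $W_1$ output to a $W_0$ output with probability $1-s/t$.

For concavity, couple the channels so that $X\to W_1\to W_0$. For $\mathcal S\subseteq[1:n]$, let
$$\varphi(\mathcal S)=I(X^n;W_{1,\mathcal S},W_0^n|T).$$
Then $F_T(W_t)=\mathrm E\,\varphi(\mathcal S_t)$, where $\mathcal S_t$ contains each index independently with probability $t$. For $i\notin\mathcal S$,
$$\varphi(\mathcal S\cup\{i\})-\varphi(\mathcal S)=H(W_{1i}|W_{1,\mathcal S},W_0^n,T)-H(W_{1i}|X_i,W_{0i}).$$
This increment is nonincreasing in $\mathcal S$. Therefore
$$\frac{d}{dt}F_T(W_t)=\sum_i\mathrm E\big[\varphi(\mathcal S_t\cup\{i\})-\varphi(\mathcal S_t\setminus\{i\})\big]$$
is nonincreasing in $t$.

(b) The equality follows by summing over $i$ the identity
$$I(X^n;A^i,B_{i+1}^n|T)-I(X^n;A^{i-1},B_i^n|T)=I(X_i;A_i|T_i)-I(X_i;B_i|T_i).$$
Next, $F_T(A)=\sum_i\big(H(A_i|T,A^{i-1})-H(A_i|X_i)\big)$. Conditioning also on $B_{i+1}^n$ cannot increase the first entropy, so $F_T(A)\ge G_{\mathbf T}(A)$. Reversing time gives the inequality for $B$.

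(c) Use the same chain-rule expansion for $A$ and for $B$. Then compare $H(B_i|T,B^{i-1})$ with $H(B_i|T,A^{i-1})$ by data processing. ∎

## Appendix B: Proof of Lemma 3

For any conditional pmf $q$,
$$\mathrm P\{p(Z^n|K,\Omega)<2^{-n\delta/2}q(Z^n|K,\Omega)\}\le2^{-n\delta/2}.$$
Hence, with probability tending to one,
$$p(J|Z^n,\Omega)\le p(L|Z^n,K,\Omega)=2^{-nr}\frac{p(Z^n|J,\Omega)}{p(Z^n|K,\Omega)}\le2^{-n(r-\rho-\delta/2)}.$$

Two distinct indices share a bin with probability at most $2^{-nR}$. Given $(J,Z^n,\Omega)$, the total posterior probability of the other indices in the bin of $J$ therefore has mean at most $2^{-nR}$. By Markov's inequality, it is at most $2^{-n(R-\delta/2)}$ with probability tending to one. Adding the two bounds proves the lemma. ∎

## Appendix C: Evaluation of the Examples

We measure information in units of $\log q$. Let $\sigma$ be an independent uniform permutation of $[1:m]$. For an auxiliary $T$, define
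$$\delta_k^T=H(X_{\sigma(k)}\,|\,X_{\sigma(1)},\dots,X_{\sigma(k-1)},\sigma,T),\qquad \bar\delta^T=\frac1m\sum_k\delta_k^T.$$
By symmetry, and because conditioning reduces entropy,
$$1\ge\delta_1^T\ge\dots\ge\delta_m^T\ge0.$$
If $A$ reveals a uniformly random subset of size $N$, the chain rule gives
$$I(X;A|T)=\sum_k\mathrm P\{N\ge k\}\,\delta_k^T.$$
We also use $I(V;A|U)=I(X;A|U)-I(X;A|V)$ for $U\to V\to X$.

*Example 1.* The two terms in (1) are
$$\bar\delta^U\qquad\text{and}\qquad(\delta_1^U-\bar\delta^U)-(\delta_1^V-\bar\delta^V).$$
Their sum is at most $1$, so $C_{\rm S}\le1/2$. Separately, they are at most $1$ and $1-1/m$.

Take $V=X$. A uniform input gives the pair $(1,0)$, and a uniform codeword of the repetition code gives $(1/m,1-1/m)$. These choices attain the two pairwise capacities, and time-sharing between them attains $(1/2,1/2)$.

*Example 2.* The first term in (9) is at most $1-\bar\delta^V$. The second equals
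$$(\delta_m^{U_3}-\bar\delta^{U_3})-(\delta_m^V-\bar\delta^V)\le\bar\delta^V.$$
Thus $C_{\rm S}\le1/2$.

Take $X$ uniform and $U_3$ constant. The choice $V=X$ gives the pair $(1,0)$, and $V=\sum_kX_k$ gives $(1/m,1-1/m)$. Time-sharing attains $(1/2,1/2)$.

Now evaluate [3, Proposition 3] with $U$ and $U_3$ constant and $V=\sum_kX_k$. Its bounds on $R_1$ and $R_{e3}$ equal $1-1/m$, and its bounds on $R_{e2}$ equal $1$.

*Proof of Theorem 4(a).* The two terms in (1) are
$$\tfrac9{64}(\delta_1^U+\delta_2^U)\qquad\text{and}\qquad D^U-D^V,\qquad\text{where } D^T=\tfrac14(2\delta_1^T-\delta_2^T-\delta_3^T+\delta_4^T).$$
Put $x=\delta_2^U$. Monotonicity of the $\delta_k$ gives $D^V\ge0$ and $D^U\le(2-x)/4$. Hence the right side of (1) is at most
$$\max_{0\le x\le1}\min\Big\{\tfrac9{64}(1+x),\ \tfrac14(2-x)\Big\}=\tfrac{27}{100}, \tag{10}$$
the maximum being attained at $x=23/25$. Wyner's bound for the pair $(Y_1,Z)$ gives $C_{\rm S}\le9/32$.

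Now use the channel twice. Let $V=X^2$ be uniform on an $[8,5]$ Reed–Solomon code over $\mathbb F_8$. Any $j$ symbols of a codeword have entropy $\min\{j,5\}$. Thus $I(X^2;A^2)=\mathrm E\min\{N+N',5\}$, where $N'$ is an independent copy of $N$. This gives
$$I(X^2;Y_1^2)=I(X^2;Y_2^2)=\tfrac{53}{16},\qquad I(X^2;Z^2)=\tfrac{44}{16}.$$
Applying (1) to the two-letter channel achieves $9/16$ per two uses. Hence $C_{\rm S}=9/32$.

*Proof of Theorem 4(b).* Put $x=1-\delta_3^V$. The first term in (9) is at most
$$\tfrac9{64}(2-\delta_3^V-\delta_4^V)\le\tfrac9{64}(1+x).$$
The second term is $E^{U_3}-E^V$, where
$$E^T=\tfrac14(\delta_1^T-\delta_2^T-\delta_3^T+2\delta_4^T).$$
Monotonicity gives $E^{U_3}\le1/4$ and $E^V\ge-\delta_3^V/4$. The second term is therefore at most $(2-x)/4$, and (10) bounds the right side of (9). Wyner's bound for $(Y_1,Z_2)$ again gives $C_{\rm S}\le9/32$.

Use the channel twice, with $X^2$ uniform on $\mathbb F_8^8$. Let $V$ be the coset of $X^2$ modulo an $[8,3]$ Reed–Solomon code. Then $I(V;A^2)=\mathrm E(N+N'-3)^+$, so
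$$I(V;Y_1^2)=\tfrac{36}{16},\qquad I(V;Z_2^2)=I(V;Z_3^2)=\tfrac{27}{16}.$$
The scheme of Section V, with $U_3$ constant, achieves $9/16$ per two uses. Hence $C_{\rm S}=9/32$.

Since $\log_2 8=3$, the values $9/32$ and $27/100$ correspond to $27/32$ bit and $0.81$ bit. ∎
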